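\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of well-posedness in mixed-norm spaces]{A short proof of well-posedness for the Navier-Stokes equations in critical mixed-norm Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Phan proved that the Navier-Stokes equations in $\bR^n$ are locally well-posed, and globally well-posed for small data, in critical mixed-norm Lebesgue spaces. His proof uses the boundedness of the Riesz transforms in these spaces, which comes from weighted Calder\'on-Zygmund theory and extrapolation. We give a short proof that needs only one linear estimate. This estimate concerns the heat equation and follows from Young's inequality on the real line. The nonlinear term is written as an integral of heat flows against a finite measure that does not depend on time, and this formula gives the bounds, the continuity in time, and the uniqueness. Neither singular integrals nor estimates of the Oseen kernel are used.
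\end{abstract}

\maketitle

\section{Introduction and main result}

This paper gives a short and elementary proof of the well-posedness theorem of T. Phan \cite{Phan} for the Cauchy problem
\begin{equation} \label{NS}
\left\{
\begin{array}{rcll}
u_t -\Delta u + (u \cdot \nabla) u + \nabla P & = & 0 & \quad \text{in } \bR^n \times (0, T), \\
\Div u & =& 0 & \quad \text{in } \bR^n \times (0, T), \\
u(\cdot,0)& =& a_0 & \quad \text{on } \bR^n.
\end{array} \right.
\end{equation}
Here $n\geq 2$ and $T\in(0,\infty]$. The unknowns are the velocity $u$ and the pressure $P$, and the datum $a_0$ is a divergence-free vector field.

We first recall the background. Building on \cite{FK}, T. Kato \cite{Kato} solved \eqref{NS} for $a_0\in L_n(\bR^n)$, locally in time for all data and globally for small data. The theory was extended to Morrey spaces in \cite{Kato-M, Taylor}, to Besov spaces in \cite{Cannone}, and to $\mathrm{BMO}^{-1}$ by H. Koch and D. Tataru \cite{KT}. These spaces are critical, meaning that their norms do not change under $f\mapsto\lambda f(\lambda\,\cdot)$. Phan \cite{Phan} considered critical spaces with a different integrability exponent in each variable, and showed that the flow preserves this anisotropic information. See \cite{PR} for weak-strong uniqueness in these spaces, and \cite{AN} for mixed-norm Besov spaces.

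For $m=(m_1,\dots,m_n)\in[1,\infty]^n$, the mixed-norm Lebesgue space $L_m=L_{m_1m_2\cdots m_n}(\bR^n)$ is defined by the norm
\[
\norm{f}_m=\Big\lVert\cdots\big\lVert\,\norm{f}_{L_{m_1}(dx_1)}\big\rVert_{L_{m_2}(dx_2)}\cdots\Big\rVert_{L_{m_n}(dx_n)},
\qquad\text{and we put}\quad \sigma(m)=\sum_{k=1}^n\frac1{m_k}.
\]
The same notation is used for vector and tensor fields, whose values are measured in the Euclidean norm. The space $L_m$ is critical exactly when $\sigma(m)=1$. We fix $p=(p_1,\dots,p_n)$ and $q=(q_1,\dots,q_n)$ with
\begin{equation}\label{pq}
1<p_k\le q_k<\infty\quad\text{for all } k,\qquad \sigma(p)=1,\qquad \delta:=\sigma(q)\in(0,1).
\end{equation}

The solution spaces are those of \cite{Phan}. The space $\cX_T=\cX_{p,q,T}$ consists of the divergence-free fields $u$ for which
\[
t^{\frac{1-\delta}{2}}u\in C([0,T),L_q),\qquad t^{\frac12}D_xu\in C([0,T),L_p),
\]
both functions vanish at $t=0$, and
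\[
\norm{u}_{\cX_T}=\sup_{0<t<T}\,[u](t)<\infty,\qquad\text{where}\quad
[u](t)=t^{\frac{1-\delta}{2}}\norm{u(t)}_q+t^{\frac12}\norm{D_xu(t)}_p .
\]
Thus $[u]$ is continuous on $[0,T)$ with $[u](0)=0$. The space $\cY_T=\cY_{p,T}$ consists of the divergence-free fields $u$ for which $u$ and $t^{1/2}D_xu$ belong to $C([0,T),L_p)$ and
\[
\norm{u}_{\cY_T}=\sup_{0<t<T}\Big(\norm{u(t)}_p+t^{\frac12}\norm{D_xu(t)}_p\Big)<\infty .
\]
Let $\bP=\mathrm{Id}-\nabla\Delta^{-1}\Div$ be the Helmholtz-Leray projection. As in \cite{Kato, Phan}, a solution of \eqref{NS} means a solution of the integral equation
\begin{equation}\label{mild}
u=e^{t\Delta}a_0+\G(u,u),\qquad \G(u,v)(t)=-\int_0^te^{(t-s)\Delta}\bP\big((u\cdot\nabla)v\big)(s)\,ds .
\end{equation}
We check in Remark \ref{pressure} that, in $\cX_T\cap\cY_T$, this is the same as a solution of \eqref{NS} in the sense of distributions.

\begin{theorem}\label{main}
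Assume \eqref{pq}. Assume also that $p_k>2$ for all $k$ or, more generally, that
\begin{equation}\label{holder}
\frac1{p_k}+\frac1{q_k}\le1,\qquad k=1,\dots,n.
\end{equation}
There are constants $\lambda_0,N_0>0$, depending only on $n,p,q$, with the following property. Let $a_0\in L_p$ be divergence-free.
\begin{itemize}
\item[\textup{(i)}] If $\norm{a_0}_p\le\lambda_0$, then \eqref{NS} has a solution $u\in\cX_T\cap\cY_T$ with $T=\infty$.
\item[\textup{(ii)}] For $a_0$ of any size, \eqref{NS} has a solution $u\in\cX_T\cap\cY_T$ for some $T=T_0(n,p,q,a_0)>0$.
\end{itemize}
In both cases $u$ is the only solution in $\cX_T$, and
\[
\norm{u}_{\cX_T}\le N_0\norm{a_0}_p,\qquad \norm{u}_{\cY_T}\le N_0\norm{a_0}_p .
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.9]{Phan}, which is the case $p_k>2$, with an additional term $N_0\norm{a_0}_p^2$ in the local bound for $\norm{u}_{\cY_T}$. We state \eqref{holder} because it is all that the proof uses. It allows $n=2$, and it allows every critical $p\in(1,\infty)^n$ once $q$ is large enough. Uniqueness is proved in the whole space $\cX_T$, and not only in the ball where the solution is constructed.
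\end{remark}

The only earlier proof that we know is the one in \cite{Phan}. Its deepest step is the boundedness of $\bP$ in mixed norms. This is deduced from the bounds for the Riesz transforms with Muckenhoupt weights, together with a mixed-norm form of the Rubio de Francia extrapolation theorem \cite{Krylov}. Estimates for the Stokes semigroup and a family of bilinear estimates are then built on it. One could also start from the pointwise bounds for the Oseen kernel \cite[Proposition 11.1]{LR}, as is usual in other critical spaces.

Our proof needs neither tool. The datum is already divergence-free, so $\bP$ acts only on $(u\cdot\nabla)v$, and this term is always estimated with a strict gain of integrability. Because of this gain, the formula
\begin{equation}\label{oseen}
e^{t\Delta}\bP f=\int_t^\infty\cL e^{\tau\Delta}f\,d\tau,\qquad \cL=\nabla\Div-\Delta,
\end{equation}
converges absolutely in every norm that occurs. After rescaling the time variables, it turns $\G(u,v)$ into the integral \eqref{key} of a bounded continuous function against a fixed finite measure. Everything we need about $\G$ can be read from that integral.

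The ingredients are classical. The time-weighted norms and the contraction argument are due to Fujita and Kato \cite{FK, Kato}, and rescaling the Duhamel integral is customary in their method. Young's inequality in mixed norms goes back to A. Benedek and R. Panzone \cite{BP}; we prove the case that we use. Formula \eqref{oseen} is well known at the level of kernels, see \cite{FM} and \cite[Section 2]{BV}. The closest use of it that we know is in \cite[proof of Lemma 2.1]{GS}, where it gives an $L_\infty$ bound for the nonlinear term in divergence form. Our contribution is the observation that these devices reduce all of Phan's theorem to a single estimate for the heat equation.

Section \ref{prelim} proves this estimate and \eqref{oseen}. Section \ref{proof} proves Theorem \ref{main}.

\section{Preliminaries in mixed-norm Lebesgue spaces}\label{prelim}

We use only the most basic properties of $L_m$, see \cite{BP}. It is a Banach space. H\"older's inequality, applied in one variable at a time, gives $\norm{fg}_r\le\norm{f}_m\norm{g}_b$ when $1/r_k=1/m_k+1/b_k$ for all $k$. The inclusions $\cS\subset L_m\subset\cS'$ are continuous, where $\cS$ is the Schwartz class. If all $m_k$ are finite, then dominated convergence holds in $L_m$, so truncation and mollification show that $\cS$ is dense. The letter $N$ denotes constants that depend only on $n$, the exponents, and the order of differentiation.

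\subsection{The heat equation in mixed-norm Lebesgue spaces}
The following lemma is the only linear estimate of the paper.

\begin{lemma}\label{heat}
Let $r\in[1,\infty)^n$ and $r_k\le m_k\le\infty$ for all $k$, and let $l\ge0$ be an integer. For $t>0$ put
\[
H(t)=t^\beta D_x^le^{t\Delta},\qquad \beta=\tfrac12\big(l+\sigma(r)-\sigma(m)\big).
\]
Put $H(0)=0$ if $\beta>0$, and $H(0)=\mathrm{Id}$ if $\beta=0$, that is, if $l=0$ and $m=r$. Then
\[
\norm{H(t)f}_m\le N\norm{f}_r\qquad\text{for all } t\ge0 \text{ and } f\in L_r,
\]
and the map $(t,f)\mapsto H(t)f$ is continuous from $[0,\infty)\times L_r$ to $L_m$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a multi-index of length $l$, and let $g(z)=(4\pi)^{-1/2}e^{-z^2/4}$. Then $D^\alpha_xe^{t\Delta}f=K*f$, where
\[
K(x)=K_1(x_1)\cdots K_n(x_n),\qquad K_k(z)=t^{-\frac{1+\alpha_k}{2}}g^{(\alpha_k)}\big(z/\sqrt t\big).
\]
Define $b_k\in[1,\infty]$ by $1-1/b_k=1/r_k-1/m_k$, and write $x=(x_1,x')$. By Minkowski's inequality and Young's inequality on $\bR$,
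\[
\norm{(K*f)(\cdot,x')}_{L_{m_1}(\bR)}\le\norm{K_1}_{L_{b_1}(\bR)}\int_{\bR^{n-1}}\prod_{k=2}^n|K_k(x_k-y_k)|\;\norm{f(\cdot,y')}_{L_{r_1}(\bR)}\,dy'.
\]
The last integral is again a convolution with a product kernel. Repeating the step in $x_2,\dots,x_n$, we get $\norm{K*f}_m\le\norm{f}_r\prod_k\norm{K_k}_{L_{b_k}(\bR)}$. A change of variable gives $\norm{K_k}_{L_{b_k}(\bR)}=Nt^{-(\alpha_k+1/r_k-1/m_k)/2}$, so the product equals $Nt^{-\beta}$. This proves the bound.

If $f\in\cS$, then $t\mapsto e^{t\Delta}f$ is continuous from $[0,\infty)$ to $\cS$, so $t\mapsto H(t)f$ is continuous from $[0,\infty)$ to $L_m$. Joint continuity follows from the uniform bound and the density of $\cS$ in $L_r$.
\end{proof}

\subsection{The Helmholtz-Leray projection of a heat flow}
For $f\in\cS$, formula \eqref{oseen} is the identity of Fourier symbols
\[
e^{-t|\xi|^2}\Big(\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}\Big)=\int_t^\infty\big(|\xi|^2\,\mathrm{Id}-\xi\otimes\xi\big)e^{-\tau|\xi|^2}\,d\tau,\qquad \xi\ne0.
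\]
For $f\in L_r$ with $r\in[1,\infty)^n$, Lemma \ref{heat} gives $\norm{\cL e^{\tau\Delta}f}_{L_\infty}\le N\tau^{-1-\sigma(r)/2}\norm{f}_r$. Hence, for $t>0$, the right side of \eqref{oseen} is the unique extension of $e^{t\Delta}\bP$ from $\cS$ to a continuous map $L_r\to\cS'$. This is the operator meant in \eqref{mild}. Since the extension is unique, it agrees with the operator used in \cite{Phan}.

\section{The Navier-Stokes equations in critical mixed-norm Lebesgue spaces}\label{proof}

The spaces $\cX_T$ and $\cY_T$ are defined by conditions on $t^\kappa D_x^lu(t)\in L_m$ for the three triples
\begin{equation}\label{triples}
(l,m,\kappa)=\big(0,q,\tfrac{1-\delta}2\big),\quad\big(1,p,\tfrac12\big),\quad(0,p,0).
\end{equation}
The first two define $\cX_T$, and the last two define $\cY_T$. In each case $\kappa=\frac12(l+1-\sigma(m))$, so we can treat them together. Note also that $\cX_T$ is complete. Indeed, $u\mapsto(t^{(1-\delta)/2}u,\,t^{1/2}D_xu)$ identifies it with a closed subspace of the bounded continuous maps from $[0,T)$ to $L_q\times L_p$.

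\begin{lemma}\label{bilinear}
Assume \eqref{pq} and \eqref{holder}. Let $T\in(0,\infty]$ and $u,v\in\cX_T$. Then $\G(u,v)\in\cX_T\cap\cY_T$, $\G(u,v)(0)=0$, and
\begin{equation}\label{G-est}
[\G(u,v)](t)+\norm{\G(u,v)(t)}_p\le\int_0^1\omega(\theta)\,[u](t\theta)\,[v](t\theta)\,d\theta,\qquad 0<t<T.
\end{equation}
Here $\omega(\theta)=N(n,p,q)\,\theta^{-1+\delta/2}(1-\theta)^{-(1+\delta)/2}$, which is integrable on $(0,1)$.
\end{lemma}

\begin{proof}
Let $1/r_k=1/p_k+1/q_k$. Then $1\le r_k<p_k$ by \eqref{holder}, and $\sigma(r)=1+\delta$. By H\"older's inequality, the function
\[
h(s)=s^{1-\frac\delta2}\big((u\cdot\nabla)v\big)(s)=\sum_{j=1}^n\big(s^{\frac{1-\delta}2}u_j(s)\big)\big(s^{\frac12}D_{x_j}v(s)\big)
\]
belongs to $C([0,T),L_r)$, with $h(0)=0$ and $\norm{h(s)}_r\le[u](s)\,[v](s)$.

Fix a triple in \eqref{triples}, and put
\[
\gamma=\kappa+\tfrac\delta2\in\big[\tfrac\delta2,\tfrac{1+\delta}2\big],\qquad H(\tau)=\tau^{1+\gamma}D_x^l\cL e^{\tau\Delta}.
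\]
The operator $D_x^l\cL$ is a combination of derivatives of order $l+2$, and $1+\gamma=\frac12(l+2+\sigma(r)-\sigma(m))$. So Lemma \ref{heat} shows that $H(\tau):L_r\to L_m$ is uniformly bounded, and that $H(\tau)f$ is jointly continuous in $(\tau,f)$. By \eqref{oseen},
\[
\G(u,v)(t)=-\int_0^t\int_{t-s}^\infty\cL e^{\tau\Delta}h(s)\,d\tau\,\frac{ds}{s^{1-\delta/2}} .
\]
We apply $t^\kappa D_x^l$ and substitute $s=t\theta$, $\tau=t\rho$. The powers of $t$ cancel because $\kappa-\gamma+\delta/2=0$, and we obtain
\begin{equation}\label{key}
t^\kappa D_x^l\G(u,v)(t)=-\int_0^1\int_{1-\theta}^\infty H(t\rho)\,h(t\theta)\,\frac{d\rho}{\rho^{1+\gamma}}\,\frac{d\theta}{\theta^{1-\delta/2}} .
\end{equation}
The measure in \eqref{key} does not depend on $t$. It is finite, since $0<\delta<1$ and
\begin{equation}\label{mass}
\int_{1-\theta}^\infty\frac{d\rho}{\rho^{1+\gamma}}=\frac{(1-\theta)^{-\gamma}}{\gamma}\le\frac2\delta\,(1-\theta)^{-\frac{1+\delta}2}.
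\end{equation}
The integrand is a continuous $L_m$-valued function of $(t,\rho,\theta)$. It vanishes at $t=0$, and it is bounded because
\begin{equation}\label{integrand}
\norm{H(t\rho)h(t\theta)}_m\le N\,[u](t\theta)\,[v](t\theta).
\end{equation}
Therefore \eqref{key} converges absolutely in $L_m$, which also justifies taking the distributional derivative $D_x^l$ under the integral. By dominated convergence, \eqref{key} belongs to $C([0,T),L_m)$ and vanishes at $t=0$. Using \eqref{mass} and \eqref{integrand}, and summing over the three triples, we get \eqref{G-est}. Finally, $\G(u,v)$ is divergence-free because $\Div\cL=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} The field $u_0(t)=e^{t\Delta}a_0$ is divergence-free. We apply Lemma \ref{heat} with $r=p$ to the triples \eqref{triples}, for which $\beta=\kappa$. This gives $u_0\in\cX_\infty\cap\cY_\infty$, $u_0(0)=a_0$, and
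\[
\norm{u_0}_{\cX_\infty}+\norm{u_0}_{\cY_\infty}\le N_1\norm{a_0}_p
\]
with $N_1=N_1(n,p,q)$. Let $N_2=\int_0^1\omega(\theta)\,d\theta$, and choose $T$ so that
\[
\varepsilon:=\norm{u_0}_{\cX_T}\le\frac1{8N_2}.
\]
In case (i), with $\lambda_0=(8N_1N_2)^{-1}$, we may take $T=\infty$. In case (ii) every small $T>0$ will do, because $[u_0](t)\to0$ as $t\to0$.

By Lemma \ref{bilinear}, the norms of $\G(u,v)$ in $\cX_T$ and in $\cY_T$ are at most $N_2\norm{u}_{\cX_T}\norm{v}_{\cX_T}$. Moreover,
\begin{equation}\label{difference}
\G(u,u)-\G(v,v)=\G(u-v,u)+\G(v,u-v).
\end{equation}
So, on the closed ball of radius $2\varepsilon$ in $\cX_T$, the map $u\mapsto u_0+\G(u,u)$ is bounded by $\varepsilon+4N_2\varepsilon^2\le2\varepsilon$ and has Lipschitz constant at most $4N_2\varepsilon\le\frac12$. It therefore has a fixed point $u$ in this ball. The equation $u=u_0+\G(u,u)$ then shows that $u\in\cY_T$ and $u(0)=a_0$, and we have
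\[
\norm{u}_{\cX_T}\le2\varepsilon\le2N_1\norm{a_0}_p,\qquad
\norm{u}_{\cY_T}\le\norm{u_0}_{\cY_T}+4N_2\varepsilon^2\le\norm{u_0}_{\cY_T}+\varepsilon\le N_1\norm{a_0}_p.
\]
These are the asserted bounds, with $N_0=2N_1$.

\emph{Uniqueness.} Let $v\in\cX_T$ be any solution, and suppose that $w=u-v$ is not zero. Let $t_0\in[0,T)$ be the largest time such that $[w]=0$ on $[0,t_0]$. By \eqref{difference} and \eqref{G-est}, for $t_0<t<T$,
\[
[w](t)\le c(t)\max_{[0,t]}\,[w],\qquad c(t)=\int_{t_0/t}^1\omega(\theta)\big([u]+[v]\big)(t\theta)\,d\theta .
\]
We claim that $c(t)\to0$ as $t\downarrow t_0$. If $t_0=0$, this holds because $[u]+[v]$ tends to zero at the origin. If $t_0>0$, it holds because $[u]+[v]$ is bounded and the interval of integration shrinks to a point. Choose $t_1\in(t_0,T)$ with $c\le\frac12$ on $(t_0,t_1]$. Then $\max_{[0,t_1]}[w]\le\frac12\max_{[0,t_1]}[w]$, so $[w]=0$ on $[0,t_1]$. This contradicts the choice of $t_0$.
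\end{proof}

The last remark is not needed for \eqref{mild}. It shows that the pressure can also be recovered without the Riesz transforms.

\begin{remark}\label{pressure}
Let $u\in\cX_T\cap\cY_T$ with $u(0)=a_0$. Then $u$ satisfies \eqref{mild} if and only if it satisfies \eqref{NS} in the sense of distributions for some pressure.

To see this, put $v=e^{t\Delta}a_0+\G(u,u)$ and $F=(u\cdot\nabla)u$. With $r$ as in the proof of Lemma \ref{bilinear}, we have $\norm{F(t)}_r\le t^{-1+\delta/2}\norm{u}_{\cX_T}^2$. Define
\[
P(t)=\int_0^\infty\Div e^{\tau\Delta}F(t)\,d\tau .
\]
By Lemma \ref{heat}, the integrand has norm at most $N\tau^{-1/2}\norm{F(t)}_r$ in $L_r$, and at most $N\tau^{-1-\delta/2}\norm{F(t)}_r$ in $L_\infty$. So $P$ is locally integrable on $[0,T)$ with values in $L_r+L_\infty$. Formula \eqref{oseen} now reads $e^{t\Delta}\bP F(s)=e^{t\Delta}(F+\nabla P)(s)$, and Duhamel's formula gives
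\[
v_t-\Delta v+F+\nabla P=0
\]
in the sense of distributions. Thus \eqref{mild}, which says that $u=v$, implies \eqref{NS}.

Conversely, suppose that $u$ solves \eqref{NS} with some distribution as pressure. The field $w=u-v$ is bounded and continuous in time with values in $L_p$, and $w(0)=0$. Also, $w_t-\Delta w$ is a gradient. Since $\cL\nabla=0$ and $\cL w=-\Delta w$, the distribution $\Delta w$ solves the heat equation. Hence, for $\eta\in C_c^\infty(\bR^n)$, the function $\Delta(\eta*w)$ is a bounded continuous solution of the heat equation with zero initial value, and so it vanishes. Then $\eta*w(t)$ is bounded, harmonic, and in $L_p$, so it is zero by Liouville's theorem. As $\eta$ is arbitrary, $u=v$.
\end{remark}

\end{document}
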